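\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tetr}{tetr}
\DeclareMathOperator{\slog}{slog}

\title{Small period growth without length reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petschick's theorem on infinite residually finite
$2$-groups of very slow period growth. The proof needs no length reduction and
no separate argument for periodicity. It works for every prime and gives a
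smaller bound with fewer generators.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify Petschick's solution \cite{Pet} of the
following problem of Bradford.
\begin{description}
\item[Q1] Can a finitely generated $p$-group satisfy no law and yet have
sublinear period growth?
\end{description}
For a group $G$ with a finite generating set $S$, denote the word length by
$\|\cdot\|_S$. The \emph{period growth function}, which goes back to
Grigorchuk \cite{Gri83}, is
\[
  \pi_G^S(n)=\max\{\ord(g)\mid g\in G,\ \|g\|_S\le n\}.
\]
We compare functions by writing $f\precsim f'$ when $f(n)/f'(n)$ is bounded
for large $n$. Put $\tetr_2(0)=1$ and $\tetr_2(k+1)=2^{\tetr_2(k)}$, and for
$n\ge1$ let $\slog_2(n)$ be the largest $k$ with $\tetr_2(k)\le n$. Put also
$\exp_q(n)=q^n$. For every integer $C\ge1$ we have
$\slog_2(Cn)\le\slog_2(n)+1$ once $n$ is large. So a bound
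$\pi_G^S\precsim\exp_q\circ\slog_2$ passes to all finitely generated subgroups
and all finite generating sets, and we omit $S$ from such bounds.

Polynomial bounds on the period growth of the Grigorchuk group and its
relatives are due to Grigorchuk and to Bartholdi and \v{S}uni\'k, see
\cite{BS01}. Bradford \cite{Bra} reached a linear bound with a
Golod--Shafarevich group. Petschick \cite[Theorem~1]{Pet} then found a
$4$-generated infinite residually finite $2$-group with
$\pi_G\precsim\exp_8\circ\slog_2$. We know of no other proof of that theorem.
It follows from the case $p=2$ of our main result.

\begin{theorem}\label{thm:main}
For every prime $p$ there is an infinite residually finite $p$-group $G$,
generated by a set $S$ of three elements of order $p$, such that
\[
  \pi_G^S(n)\le p^{\,\slog_2(n)+4}
\]
for all sufficiently large $n$. In particular,
$\pi_G\precsim\exp_p\circ\slog_2$.
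\end{theorem}

Our group is a variant of Petschick's, and we take its general shape from
\cite{Pet}. It is a spinal group (cf.\ \cite{BGS03}) on a tree whose alphabets
are elementary abelian groups, with ranks growing like a tower. One directed
generator carries a basis of the next alphabet at vertices far from the
identity. Passing to sections of powers, and the argument that the group is
infinite, are standard since the work of Grigorchuk \cite{Gri80} and of Gupta
and Sidki \cite{GS83}. Spacing out the entries of an element of a wreath
product to control the commutators of its conjugates is also an old device,
cf.\ \cite{NN59,BW}.

Two observations shorten the proof. First, at least half of the vertices of a
cube are far from the origin. One layer can therefore both separate the
sections and exponentiate the rank, whereas \cite{Pet} alternates two layers
for the former task with one for the latter. Second, words never need to get
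shorter. We let their length \emph{grow} by a factor $p$ on each layer, and
wait until the rank is more than twice the length. From then on a word involves
so few generators that it lies in a subgroup of exponent dividing $p^2$
(Lemma~\ref{lem:short}). This lemma replaces the periodicity criterion, the
second word metric, the two-layer length reduction and the recursive estimates
of \cite{Pet}.

\subsection*{Organisation}
Section~\ref{sec:trees} fixes notation, and Section~\ref{sec:proof} contains
the construction and the whole proof of Theorem~\ref{thm:main}, which uses no
outside results. The remaining sections are supplements. In
Section~\ref{sec:lawless} we show that $G$ is lawless, as \textbf{Q1} requires,
and in Section~\ref{sec:open} we discuss whether the bound can be lowered.

\section{Rooted trees and sections}\label{sec:trees}

Let $(X_j)_{j\ge0}$ be a sequence of finite groups. The \emph{rooted tree $T$
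of type $(X_j)_{j\ge0}$} has as its $n$th layer the strings $x_0\dots x_{n-1}$
with $x_j\in X_j$, and each string is joined to its extensions by one letter.
Automorphisms fix the empty string and act on the right. For $g\in\Aut(T)$ and
$u$ in the $n$th layer, the \emph{section} $g|_u$ is the automorphism of the
tree of type $(X_j)_{j\ge n}$ given by $(uv).g=(u.g)(v.g|_u)$. It is immediate
that
\begin{equation}\label{eq:sections}
  (gh)|_u=g|_u\,h|_{u.g}\qquad\text{and}\qquad g|_{uv}=(g|_u)|_v.
\end{equation}

Let $\St(n)$ be the pointwise stabiliser of the $n$th layer. Its elements are
determined by their sections at that layer, and they multiply section by
section. The subgroups $\St(n)$ are normal, have finite index and intersect
trivially. Hence every subgroup of $\Aut(T)$ is residually finite.

We regard $X_0$ as a subgroup of $\Aut(T)$, acting by right multiplication on
the first letter of a string. Its elements have trivial sections at the first
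layer. So for $g\in\St(1)$ and $a\in X_0$, the conjugate $g^a=a^{-1}ga$
satisfies
\begin{equation}\label{eq:conjugate}
  g^a|_x=g|_{xa^{-1}}\qquad\text{for all }x\in X_0.
\end{equation}

\section{Heavy vertices and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix a prime $p$ and write $t_k=\tetr_2(k)$. For $k\ge0$ let $A_k$ be an
elementary abelian $p$-group with a basis $E_k$ of size $t_k+1$. Call an
element of $A_k$ \emph{heavy} if at least $t_k/2$ of its coordinates in this
basis are non-zero, and \emph{light} otherwise. The identity $1$ is light.

There are at least $|E_{k+1}|$ heavy elements in $A_k$. Indeed, the subsets of
$E_k$ form $2^{t_k}=t_{k+1}$ complementary pairs. Every pair contains a set of
size at least $t_k/2$, and a pair with sizes $\lceil t_k/2\rceil$ and
$\lfloor t_k/2\rfloor+1$ contains two. The products over these sets are
distinct and heavy. We may therefore choose distinct heavy elements
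$x_e\in A_k$, one for each $e\in E_{k+1}$.

Let $T_k$ be the tree of type $(A_j)_{j\ge k}$. Define $d_k\in\Aut(T_k)$ as
follows. If the first non-identity letter of a string is some $x_e$ and is
followed by another letter, then $d_k$ multiplies that next letter by $e$. All
other strings are fixed. Thus $d_k$ has order $p$, lies in $\St(1)$, and for
$x\in A_k$ has the section
\[
  d_k|_x=
  \begin{cases}
    d_{k+1}&\text{if }x=1,\\
    e&\text{if }x=x_e\text{ with }e\in E_{k+1},\\
    \id&\text{otherwise.}
  \end{cases}
\]
Put $S_k=E_k\cup\{d_k\}$ and $G_k=\langle S_k\rangle\le\Aut(T_k)$. Our group is
$G=G_0$, with the three generators $S=S_0$. We write $\|g\|$ for the length of
$g\in G_k$ with respect to $S_k$.

\begin{lemma}\label{lem:infinite}
Let $D_k=\langle d_k^a\mid a\in A_k\rangle$. Then $g\mapsto g|_1$ is a
homomorphism from $D_k$ onto $G_{k+1}$, and $G$ is infinite.
\end{lemma}

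\begin{proof}
The map is a homomorphism because $D_k\le\St(1)$. By \eqref{eq:conjugate} its
image is generated by the first layer sections of $d_k$, so it equals
$G_{k+1}$. As $A_k$ moves the first layer, $D_k\ne G_k$. If $G$ were finite, we
would obtain an infinite descending sequence $|G_0|>|G_1|>\cdots$ of positive
integers.
\end{proof}

\begin{lemma}\label{lem:short}
If $g\in G_k$ and $\|g\|<t_k/2$, then $g^{p^2}=\id$.
\end{lemma}

\begin{proof}
Let $B\le A_k$ be generated by the members of $E_k$ that occur in a fixed
shortest word for $g$. There are fewer than $t_k/2$ of them, so every element
of $B$ is light. Put $N=\langle d_k^b\mid b\in B\rangle\le\St(1)$. Fix
$x\in A_k$ and consider the sections $d_k^b|_x=d_k|_{xb^{-1}}$ for $b\in B$.
\begin{itemize}
\item If $x\in B$, every $xb^{-1}$ is light, so they all lie in
$\{\id,d_{k+1}\}$.
\item If $x\notin B$, no $xb^{-1}$ equals $1$, so they all lie in $A_{k+1}$.
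\end{itemize}
In both cases they commute. Hence $N$ is abelian, and it has exponent $p$
since $d_k$ has order $p$. Now $B$ normalises $N$ and $g\in NB$. Therefore
$g^p\in N$ and $g^{p^2}=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $G$ is residually finite and infinite. Let $g\in G$ with
$\|g\|\le n$, and put $k=\slog_2(n)+2$, so that $n<t_{k-1}$. Since
$t_{k-1}\ge2^{k-1}$, the number $p^kt_{k-1}$ is bounded by a fixed polynomial
in $t_{k-1}$, while $t_k=2^{t_{k-1}}$. So if $n$ is large enough in terms of
$p$, the element $h=g^{p^k}$ satisfies
\[
  \|h\|\le p^kn<t_k/2.
\]

The first layer sections of elements of $S_j^{\pm1}$ lie in
$S_{j+1}^{\pm1}\cup\{\id\}$. By \eqref{eq:sections}, taking a section at the
$j$th layer therefore maps $G$ into $G_j$ and does not increase length.
Moreover, $G_j$ acts on the first layer of $T_j$ as $A_j$, which has exponent
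$p$. So the $p$th power of an element of $G\cap\St(j)$ lies in $\St(j+1)$.

It follows that $h\in\St(k)$, and that the sections of $h$ at the $k$th layer
are elements of $G_k$ of length less than $t_k/2$. Lemma~\ref{lem:short} gives
$h^{p^2}=\id$. Thus the order of $g$ divides $p^{k+2}=p^{\,\slog_2(n)+4}$. This
proves the bound, and shows at the same time that $G$ is a $p$-group.
\end{proof}

\begin{remark}
For $p=2$ two generators suffice. Write $E_0=\{e,e'\}$ and
$H=\langle ed_0,e'd_0\rangle$. The involution $d_0$ inverts both generators of
$H$, so $G=H\langle d_0\rangle$ and $H$ has index at most $2$. Hence $H$ is an
infinite residually finite $2$-group with $\pi_H\precsim\exp_2\circ\slog_2$.
\end{remark}

\section{Lawlessness and its growth}\label{sec:lawless}

In \cite{Pet}, lawlessness is obtained for a variant with more generators, by
commutator calculations showing that it is weakly branch. We use instead
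iterated wreath products, a route familiar from the Grigorchuk group. Say that
a group $K$ \emph{involves} $L$ if $L$ is a quotient of a subgroup of $K$. This
relation is transitive, and if $K$ involves $L$, then $K\wr C_p$ involves
$L\wr C_p$.

\begin{lemma}\label{lem:wreath}
For $k\ge2$ the group $G_k$ involves $G_{k+2}\wr C_p$.
\end{lemma}

\begin{proof}
Let $C\cong C_p$ be generated by one member of $E_k$. Its elements are light,
since $t_k\ge4$. The group $D_kC$ preserves the set $C$ of first layer
vertices. Restricting to the subtrees below these vertices gives a homomorphism
$\rho\colon D_kC\to G_{k+1}\wr C$ with
\[
  \rho(d_k)=(d_{k+1},\id,\dots,\id),
\]
where the first coordinate belongs to the vertex $1$. By
Lemma~\ref{lem:infinite}, the subgroup $\rho(D_k)$ of the base group projects
onto $G_{k+1}$ in this coordinate. Conjugating $\rho(d_k)$ by its elements, we
see that the image of $\rho$ contains $D_{k+1}\times1\times\dots\times1$. The
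image also contains the top group $C$, and hence $D_{k+1}\wr C$. By
Lemma~\ref{lem:infinite} again, this group maps onto $G_{k+2}\wr C$.
\end{proof}

\begin{prop}
The group $G$ satisfies no non-trivial law.
\end{prop}

\begin{proof}
Put $W_0=1$ and $W_{m+1}=W_m\wr C_p$. By Lemma~\ref{lem:wreath} and induction
on $m$, every $G_k$ with $k\ge2$ involves $W_m$. So does $G$, which involves
$G_2$ by Lemma~\ref{lem:infinite}. As a Sylow $p$-subgroup of $\Sym(p^m)$, the
group $W_m$ contains a copy of every group of order $p^m$. A law of $G$ thus
holds in all finite $p$-groups. But every non-trivial element of a free group
has non-trivial image in some finite $p$-group \cite{Iwa43}.
\end{proof}

Bradford's \emph{lawlessness growth} $\mathcal A_G^S(n)$, see \cite{Bra}, is
the least $M$ such that every non-trivial reduced word of length at most $n$
takes a non-trivial value on some tuple in $G$ of total length at most $M$.
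Bradford and Willis \cite{BW} showed that it can grow arbitrarily fast, but
their groups are not residually finite. For $p=2$ the following improves the
lower bound $\tetr_2\circ\log_8$ that \cite{Pet} gives for a residually finite
group.

\begin{cor}
For all large $n$ we have
$\mathcal A_G^S(n)\ge\tetr_2(\lfloor\log_pn\rfloor-3)$.
\end{cor}

\begin{proof}
Let $j=\lfloor\log_pn\rfloor$. The word $x^{p^j}$ has length at most $n$. By
Theorem~\ref{thm:main} it vanishes on all elements of length less than
$t_{j-3}$.
\end{proof}

\section{An open question and the restricted Burnside problem}\label{sec:open}

Petschick asks for the minimal period growth of infinite residually finite
$p$-groups on a given number of generators \cite[Q2]{Pet}.
Theorem~\ref{thm:main} suggests a special case.
\begin{description}
\item[Q2] Does some finitely generated infinite residually finite $2$-group $K$
satisfy $\pi_K(n)=o(2^{\slog_2(n)})$?
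\end{description}
As pointed out in \cite{Pet}, such questions are tied to the restricted
Burnside problem. For $m\ge2$ let $R(m,k)$ be the largest order of a finite
$m$-generated group of exponent dividing $2^k$, which exists by Zel'manov's
theorem \cite{Zel91}. An $m$-generated infinite residually finite $2$-group $K$
has a quotient of order exactly $2R(m,k)$. This quotient contains an element of
order greater than $2^k$, so $\pi_K(2R(m,k))>2^k$. A positive answer to
\textbf{Q2} would thus force $\slog_2R(m,k)-k\to\infty$ for some $m$. By
comparison, Newman's lower bound for $R(m,k)$, see \cite{VLZ99}, is a tower of
$k$ twos topped by $m$, and gives $\slog_2R(m,k)-k\ge\slog_2(m)$.

\end{document}
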